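\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
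\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\title[Particle sheets in the pressureless Euler--Navier--Stokes system]{Particle sheets in the pressureless Euler--Navier--Stokes system: global well-posedness for Dini flat densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove global well-posedness of the pressureless Euler--Navier--Stokes system in $\R^d$, $d\ge2$, for small velocities and a density that may be an arbitrarily large singular measure, of finite or infinite mass. Our hypothesis, Dini flatness, asks that the distance from the density to uniform measures on hyperplanes be summable over scales. It is preserved for all time. It covers particle sheets on Dini-smooth hypersurfaces, arbitrary stacks of parallel sheets, and their sums with any measure of bounded Riesz potential of order one. For sheets the Dini condition is sharp: if it is dropped, either for the surface or for its density, there may be no Lipschitz solution on any time interval. We also remove the smallness of the density from the Sobolev theorem of Choi, Jung and Kim.
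\end{abstract}

\maketitle

\section{Introduction}

A cloud of inertial particles with density $\rho$ and velocity $u$, immersed in a viscous incompressible fluid with velocity $v$, is described by the pressureless Euler--Navier--Stokes (ENS) system
\begin{equation}\label{ENS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\R^d,\ t>0,\\
&\pa_tu+u\cdot\nabla u=v-u,\\
&\pa_tv+v\cdot\nabla v+\nabla\Pi-\Delta v=\rho(u-v),\qquad\nabla\cdot v=0,
\end{aligned}
\end{equation}
with initial data $(\rho_0,u_0,v_0)$. It is the monokinetic form of the Vlasov--Navier--Stokes system. When $\rho>0$, the second equation is equivalent to the momentum balance of the particles. As in \cite{Da}, we impose it everywhere and allow vacuum.

Global solutions for small smooth data and $d\geq3$ were constructed by Choi and Jung \cite{CJ}, and with weaker smallness assumptions by Huang, Tang and Zou \cite{HTZ}. Choi, Jung and Kim \cite[Theorem 1.1]{CJK} treated all $d\ge2$ and small data in $H^s\times H^m\times H^s$, where $m>d/2+1$ and $s\in(m-2,m-1]$, with $\rho_0,v_0\in L^1$. Small data in critical Besov spaces were considered by Zhai et al.\ \cite{ZCLZ} and Lemari\'e \cite{Le}. For $d=3$, Danchin \cite{Da} removed the smallness and the regularity of the density, assuming $\rho_0\in L^1\cap L^\infty$ and $v_0\in L^{3/2}\cap\dot B^{1/2}_{2,1}$.

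In all these works $\rho_0\in L^q$ for some $q>d$. The Lipschitz bound on $v$, which keeps particle paths from crossing, is then a consequence of the size of the drag force. An estimate by size requires the potential
\[
\fP(\mu):=\sup_{x\in\R^d}\int_{|x-y|<1}\frac{d\mu(y)}{|x-y|^{d-1}}
\]
of the density to be finite. This fails for a \emph{particle sheet}, that is, a density carried by a hypersurface. For a sheet, \eqref{ENS} is a moving interface problem: $\nabla v$ jumps across the interface, and it can be bounded only through cancellation. The related transport--Stokes model, in which the particles have no inertia, has been studied for $L^3$ densities in \cite{MS} and for sheets in \cite{Sh}.

Our main contribution is a class of measures, defined by cancellation, in which \eqref{ENS} is globally well posed with no smallness of the density. We also show that the resulting condition on sheets is optimal.

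The proof rests on two ideas. First, we decompose the Stokes kernel into pieces whose action on a flat sheet vanishes to second order at the sheet. The deviation of the fluid velocity from affine maps, measured on the particles, is then controlled by the non-flatness of the density, with no loss in the sum over scales. The coefficients we use are variants of Tolsa's $\alpha$-numbers \cite{To} and Dorronsoro's affine approximation numbers \cite{Do}, and the role of cancellation is familiar from vortex patches \cite{BC,Ch}. Second, we split $v$ at a large frequency. Above it the drag is a small perturbation, however large the density is. Below it we use a version of the higher-order energy identity of \cite{Da}, modified so that $\nabla v$ is never evaluated on the particles.

\subsection{Notation}
We set $n=d-1$ and $\la y\ra=1+|y|$. The Leray projector is $\PP$, with symbol $P(\xi)$, and $\Delta_j$, $j\ge0$, are the inhomogeneous dyadic blocks. We write $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\R^d)$, $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $\|\cdot\|_0$, $(\cdot,\cdot)_0$ for those of $L^2(\rho_0)$. For non-integer $j$, $\|\nabla^jf\|_\infty$ is the H\"older seminorm of order $j$. The relation $f\ls g$ means $f\le Cg$. For $d<p<\infty$ we use the norm
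\[
\|f\|_{B^{d/p-1}_{p,1}}=\int_0^1t^{\frac12(1-\frac dp)}\|e^{t\Delta}f\|_p\,\frac{dt}t .
\]
A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $r^{-1/4}\omega(r)$ is nonincreasing. It is \emph{Dini} if $\int_0^1\omega\,dr/r<\infty$. Every Dini modulus of continuity $\omega_0$ is bounded by such a Dini modulus, namely $\sup_{s\ge r}(r/s)^{1/4}\omega_0(s)$.

A \emph{Lipschitz solution} on $[0,T]$ is a triple $(\rho,u,v)$ with
\[
u\in C([0,T];L^\infty)\cap L^\infty(0,T;W^{1,\infty}),\qquad v\in C([0,T];L^2)\cap L^2(0,T;H^1\cap L^\infty)\cap L^1(0,T;W^{1,\infty}),
\]
such that $\rho(t)=X(t)_\#\rho_0$, where $X$ is the flow of $u$, the second equation of \eqref{ENS} holds along this flow, and the third holds in distributions.

\subsection{Main result}
All densities are nonnegative Radon measures. Let
\[
\fM(\mu):=\sup_{x\in\R^d,\ 0<r\le1}r^{-n}\mu(B(x,r)).
\]
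A \emph{flat measure through $x$} is a measure $\sigma=c\,\mathcal H^n|_{\mathsf P}$, where $c\ge0$ and $\mathsf P$ is a hyperplane containing $x$. A \emph{test function} is a $C^1$ function with $|\varphi|+|\nabla\varphi|\le\la\cdot\ra^{-d-3}$. For $0<r\le1$ define
\[
\alpha_\mu(x,r):=\inf_\sigma\,\sup_\varphi\ r^{-n}\Big|\int\varphi\Big(\frac{y-x}r\Big)\,d(\mu-\sigma)(y)\Big|,
\]
where $\sigma$ runs over flat measures through $x$ and $\varphi$ over test functions. We sum over scales with
\[
\fD_\mu(F):=\sup_x\int_0^1\Big(F(x,r)+\int F(y,r)\cK_r(x-y)\,d\mu(y)\Big)\frac{dr}r,\qquad \cK_r(y):=\frac{\min\{|y|/r,\,r/|y|\}^{1/2}}{|y|^n\la y\ra}.
\]
We call $\mu$ \emph{Dini flat} if
\[
\fF(\mu):=\fM(\mu)+\fD_\mu(\alpha_\mu)<\infty .
\]

\begin{proposition}\label{examples}
The following measures are Dini flat:
\begin{itemize}
\item[(i)] $\varrho\,\mathcal H^{n}|_\Sigma$, where $\Sigma$ is a compact $C^{1,\omega}$ hypersurface without boundary, $0\le\varrho\in C^\omega(\Sigma)$, and $\omega$ is Dini;
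\item[(ii)] $dx_1\cdots dx_{n}\otimes\mathfrak n(dx_d)$, where $\mathfrak n$ is any finite measure on $\R$;
\item[(iii)] $\nu+\mu$, where $\nu$ is Dini flat (possibly zero) and $\fP(\mu)<\infty$.
\end{itemize}
\end{proposition}

The particle velocity is measured in a matching seminorm. Put $\pi_r(y)=r^{-n}\la y/r\ra^{-d-3}$ and, for $\Psi:\R^d\to\R^d$,
\begin{align*}
\beta^\Lambda_{\Psi,\mu}(x,r)&:=\min_{A\in\R^{d\times d},\,|A|\le\Lambda}\ \frac1r\int|\Psi(y)-\Psi(x)-A(y-x)|\,\pi_r(x-y)\,d\mu(y),\\
[\Psi]_\mu&:=\inf\big\{\Lambda>0:\ \Lip\Psi\le\Lambda,\ \fD_\mu(\beta^\Lambda_{\Psi,\mu})\le\Lambda\big\}.
\end{align*}
We shall see that $[\Psi]_\mu\ls\|\nabla\Psi\|_{C^\gamma}$ for every $\gamma\in(0,1)$, and that $[\Psi]_\mu\ls\Lip\Psi$ if $\fP(\mu)<\infty$. Finally, let
\[
\mathfrak l_\theta:=\big\||\xi|^{-\theta}(v_0+\rho_0u_0)^\wedge\big\|_{L^2(|\xi|\le1)} .
\]

\begin{theorem}[Global-in-time well-posedness]\label{main}
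Let $d\ge2$, $d<p<\infty$, $0<\theta<1$ and $K\ge1$. There are $\varepsilon_0,C>0$, depending only on these numbers, with the following property. Suppose that $\fF(\rho_0)\le K$, $\nabla\cdot v_0=0$, and
\[
\fe:=\|u_0\|_\infty+[u_0]_{\rho_0}+\|u_0\|_{L^2(\rho_0)}+\|v_0\|_{L^2}+\|v_0\|_{B^{d/p-1}_{p,1}}+\mathbf 1_{\{d=2\}}\mathfrak l_\theta\le\varepsilon_0 .
\]
Then \eqref{ENS} has a unique global Lipschitz solution, and
\[
\int_0^\infty\big(\|\nabla u\|_\infty+\|\nabla v\|_\infty+\|u-v\|_\infty\big)\,dt\le C\fe,\qquad\sup_{t\ge0}\fF(\rho(t))\le C .
\]
\end{theorem}

In particular, a Dini sheet of any shape and any mass, placed in any background of bounded potential, evolves globally when the velocities are small. The Dini condition cannot be weakened.

\begin{theorem}[Sharpness for sheets]\label{sharp}
Let $d\ge2$ and let $\omega$ be a modulus that is not Dini. There are compact sheets $\rho_0=\varrho\,\mathcal H^n|_\Sigma$ of each of the two types
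\[
\text{\rm(a)}\ \ \Sigma\in C^{1,\omega},\ \varrho\equiv1,\qquad\qquad\text{\rm(b)}\ \ \Sigma\in C^\infty,\ 0<\varrho\in C^\omega,
\]
with the following property. If $v_0=0$, $u_0\in C_c^\infty$ and $u_0(0)=\varepsilon e_1$ with $\varepsilon\neq0$, then \eqref{ENS} has no Lipschitz solution on any interval $[0,T]$.
\end{theorem}

Theorem \ref{main} also gives the conclusion of \cite[Theorem 1.1]{CJK} without smallness, positivity or finite mass of the density.

\begin{corollary}\label{sobolev}
Let $d\ge2$, $m>d/2+1$, $s\in(m-2,m-1]$, $0\le\rho_0\in H^s$, $u_0\in H^m$, and let $v_0\in L^1\cap H^s$ be divergence free. If $\|u_0\|_{L^2\cap W^{1,\infty}}+\|v_0\|_{L^1\cap H^s}$ is small in terms of $d,m,s$ and $\|\rho_0\|_{H^s}$, then Theorem \ref{main} applies, and
\[
(\rho,u,v)\in C_b([0,\infty);H^s\times H^m\times H^s),\quad\nabla^2u,\nabla^2v\in L^1(0,\infty;H^{m-2}),\quad\nabla v\in L^2(0,\infty;H^s).
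\]
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] For $d=3$, Theorem \ref{main} covers the data of \cite{Da} and drops the assumption $v_0\in L^{3/2}$. It does not cover the infinite-energy data of \cite{Le}.
\item[(ii)] Some low-frequency assumption is needed for $d=2$. Take $\rho_0=0$ and a radial vorticity $\Omega_0$ with $\hat\Omega_0\ge0$ bounded, compactly supported and equal to $\varepsilon/|\log|\xi||$ near $0$. Then $v=e^{t\Delta}v_0$ has finite energy, but $\int_0^\infty\Omega(t,0)\,dt=c\int|\xi|^{-2}\hat\Omega_0\,d\xi=\infty$.
\item[(iii)] The two theorems determine exactly the admissible moduli for sheets. We do not claim that Dini flatness is necessary for each individual measure.
\end{itemize}
\end{remark}

\subsection{Organization of paper}
Section \ref{sec2} contains the trace and kernel inequalities and the potential theory of Dini flat measures. Section \ref{sec3} gives the a priori estimates and the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{sec4}, and Corollary \ref{sobolev} in Appendix \ref{app}.

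\section{Preliminaries}\label{sec2}

In this section $\fM(\mu)\le K$, so that also $\mu(B(x,r))\ls r^d$ for $r\ge1$. Constants depend on $d$, $K$ and the exponents displayed.

\subsection{Useful inequalities}
Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $\lambda\ge2$, let $S$ be the multiplier with symbol $\chi(\xi/\lambda)$, let $Q=I-S$, and let $\cO_\tau$ be the kernel of $e^{\tau\Delta}Q\PP$.

\begin{lemma}\label{basic}
The following hold with constants independent of $\lambda$.
\begin{itemize}
\item[(i)] If $\supp\hat f\subset B(0,R)$, $R\ge1$ and $1\le q<\infty$, then $\|f\|_{L^q(\mu)}\ls R^{1/q}\|f\|_q$. For $a>1/2$ and $j\ge1$,
\begin{gather}
\|f\|_{L^2(\mu)}\ls\|f\|_{H^a},\qquad\|Qf\|_{L^2(\mu)}\ls\lambda^{\frac12-a}\||\nabla|^aQf\|,\label{trace}\\
\|f\|_{L^2(\mu)}\ls j^{1/2}\|f\|_{H^{1/2}}+2^{-j/2}\|f\|_{H^1}.\label{logtrace}
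\end{gather}
\item[(ii)] Let $e_\tau=e^{-\lambda^2\tau/2}$, $0\le j\le3$ and $1<q\le\infty$. Then $\|\cO_\tau\|_1+\|\nabla\cO_\tau\|_1\ls e_\tau\tau^{-1/2}$ and
\[
\|\nabla^j\cO_\tau*(f\mu)\|_\infty\ls e_\tau\tau^{-\frac{j+1}2}\sup|f|,\qquad\|\nabla^j\cO_\tau*f\|_\infty\ls e_\tau\tau^{-\frac j2-\frac d{2q}}\|f\|_q\quad(j\ge1\text{ or }q<\infty).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $f=f*\varphi_R$, where $\varphi_R=R^d\varphi(R\,\cdot)$ and $\varphi$ is a Schwartz function. Then $|f|^q\ls|f|^q*|\varphi_R|$ and $|\varphi_R|*\mu\ls R$, which gives the first bound. Hence $\|f\|_{L^2(\mu)}\ls\sum_i2^{i/2}\|\Delta_if\|$, and the others follow from the Cauchy--Schwarz inequality.

(ii) For integer $j$, the frequencies of size $2^i\lambda$, $i\ge0$, contribute at most $Ce_\tau(2^i\lambda)^{d+j}(1+2^i\lambda(\sqrt\tau+|x|))^{-d-j-3}$ to $\nabla^j\cO_\tau(x)$. Summing over $i$,
\[
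|\nabla^j\cO_\tau(x)|\ls e_\tau(\sqrt\tau+|x|)^{-d-j}\la x\ra^{-2}.
\]
We integrate this bound over dyadic annuli, and interpolate for non-integer $j$.
\end{proof}

We next record the properties of the weights. For $r,s\in(0,1]$,
\begin{equation}\label{weights}
\begin{gathered}
\la y/r\ra^2\pi_r(y)\ls\cK_r(y),\qquad\cK_r*\mu\ls1,\qquad\cK_r\le\max\{r/s,s/r\}^{1/2}\cK_s,\\
\int\cK_r(x-a)\cK_r(a-y)\,d\mu(a)\ls\cK_r(x-y).
\end{gathered}
\end{equation}
The first three are direct. The last holds because $\cK_r$ is radially decreasing and doubling, and one of $|x-a|$, $|a-y|$ is at least $|x-y|/2$. Define
\[
\cS F(x,r):=\int_0^1\min\Big\{\frac sr,\frac rs\Big\}\Big(F(x,s)+\int F(y,s)\cK_r(x-y)\,d\mu(y)\Big)\frac{ds}s .
\]
Since $\int_0^1\min\{s/r,r/s\}\cK_r\,dr/r\ls\cK_s$, Fubini's theorem and \eqref{weights} give
\begin{equation}\label{schur}
\fD_\mu(\cS F)\ls\fD_\mu(F),\qquad\fD_\mu(F)\ls\int_0^1\sup_xF(x,r)\,\frac{dr}r .
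\end{equation}

The quantity $\beta^\Lambda_{\Psi,\mu}(x,r)$ is convex and positively homogeneous in $(\Psi,\Lambda)$, so $[\,\cdot\,]_\mu$ is a seminorm. By Fatou's lemma it is lower semicontinuous under locally uniform convergence, and hence it satisfies Minkowski's integral inequality. Choosing $A=\nabla\Psi(x)$ for $r\le\ell$ and $A=0$ for $r>\ell$, we obtain for $\ell\in(0,1]$ and $\gamma\in(0,1)$
\begin{equation}\label{smooth}
[\Psi]_\mu\ls\|\nabla\Psi\|_{C^\gamma},\qquad[\Psi]_\mu\ls\ell^{-1}\|\Psi\|_\infty+\|\nabla\Psi\|_\infty+\ell^\gamma\|\nabla^{1+\gamma}\Psi\|_\infty .
\end{equation}

\subsection{Dini flat measures and the Stokes potential}

\begin{lemma}\label{transport}
Let $\Psi=\mathrm{id}+\Phi$ with $\Lip\Phi\le1/2$, let $\nu=\Psi_\#\mu$, and let $\Lambda\le1/2$. Then $\fM(\nu)\ls1$ and
\begin{align}
\alpha_\nu(\Psi(x),r)&\ls\alpha_\mu(x,r)+\beta^\Lambda_{\Phi,\mu}(x,r),\label{alpha}\\
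\beta^{2L}_{g\circ\Psi,\mu}(x,r)&\ls\beta^L_{g,\nu}(\Psi(x),r)+L\beta^\Lambda_{\Phi,\mu}(x,r)\qquad(L\ge0).\label{chain}
\end{align}
In particular, if $\fF(\mu)\le K$ and $[\Phi]_\mu\le1/2$, then $\fF(\nu)\ls1$ and $[g\circ\Psi]_\mu\ls[g]_\nu$.
\end{lemma}

\begin{proof}
Let $A$ realize $\beta^\Lambda_{\Phi,\mu}(x,r)$. The segment from $\Psi(y)-\Psi(x)$ to $(I+A)(y-x)$ stays at distance at least $|y-x|/2$ from the origin. So for a test function $\varphi$,
\begin{equation}\label{affine}
r^{-n}\int\Big|\varphi\Big(\frac{\Psi(y)-\Psi(x)}r\Big)-\varphi\Big(\frac{(I+A)(y-x)}r\Big)\Big|\,d\mu(y)\ls\beta^\Lambda_{\Phi,\mu}(x,r).
\end{equation}
Now $\varphi\circ(I+A)$ is a bounded multiple of a test function, and invertible affine maps preserve flat measures. This proves \eqref{alpha}. For \eqref{chain}, use the matrix $B(I+A)$, where $B$ realizes $\beta^L_{g,\nu}(\Psi(x),r)$. The last assertions follow because $\pi_r$ and $\cK_r$ change by bounded factors under $\Psi$.
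\end{proof}

Fix $\psi\in C_c^\infty(1,2)$ such that
\begin{equation}\label{moments}
\int\psi(s)\,\frac{ds}s=1,\qquad\int\psi(s)\,\frac{ds}{s^2}=\int\psi(s)\,ds=0 .
\end{equation}
Define an even Schwartz kernel $k$ by $\hat k=|\xi|^{-2}\psi(|\xi|)P(\xi)$, and set
\[
k_s=s^{-n}k(\cdot/s),\qquad\cG[J]=\int_0^1k_s*J\,ds .
\]
The symbol of $\cG$ is $\Theta(|\xi|)|\xi|^{-2}P(\xi)$, where $\Theta(t)=\int_0^t\psi\,ds/s$. Hence $\cG-(-\Delta)^{-1}Q\PP$ has a Schwartz kernel. The next lemma is the key to the paper.

\begin{lemma}\label{potential}
Let $\|f\|_{C^{1/2}}\le1$, $g_s=k_s*(f\mu)$, $g=\cG[f\mu]$, and $\epsilon(x,s)=\alpha_\mu(x,s)+s^{1/2}$. If $L\ge\sup_{x,r}|\int_r^1\nabla g_s(x)\,ds|$, then
\begin{equation}\label{betag}
\beta^L_{g,\mu}\ls\cS\epsilon .
\end{equation}
If $\fF(\mu)\le K$, then $[g]_\mu\ls1$.
\end{lemma}

\begin{proof}
Fix $(x,s)$, and choose a flat measure $\sigma=c\,\mathcal H^n|_{\mathsf P}$ through $x$, with unit normal $\mathbf n$, that realizes $\alpha_\mu(x,s)$ up to $s^{1/2}$. By Fourier inversion,
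\[
k_s*\sigma(x')=c\,P(\mathbf n)\,\phi\Big(\frac{(x'-x)\cdot\mathbf n}s\Big),\qquad\phi(t)=\frac1\pi\int_0^\infty\cos(t\xi)\,\psi(\xi)\,\frac{d\xi}{\xi^2}.
\]
By \eqref{moments}, $\phi(0)=\phi'(0)=\phi''(0)=0$. Replace $f$ by $f(x)$, and then $\mu$ by $\sigma$. For $|x'-x|\le s$ and $j=0,1,2$ we obtain
\begin{equation}\label{gs}
s^j|\nabla^jg_s(x')|\ls\epsilon(x,s)+c\,|(x'-x)\cdot\mathbf n|/s .
\end{equation}
In particular, $|g_s(x)|+s|\nabla g_s(x)|\ls\epsilon(x,s)$.

Let $|y-x|\le s$ and $t=(y-x)\cdot\mathbf n/s$. Consider the integral $s^{-n}\int(\nabla e^{-|\cdot|^2})((y-a)/s)\,d\mu(a)$. It is $O(\alpha_\mu(y,s))$, since the kernel is odd. Comparison with $\sigma$ shows that it also equals $-2\pi^{n/2}c\,te^{-t^2}\mathbf n+O(\epsilon(x,s))$. Thus $c|t|\ls\epsilon(x,s)+\epsilon(y,s)$. By \eqref{gs}, the same quantity bounds $s^2|\nabla^2g_s|$ on the segment $[x,y]$. Consequently
\begin{equation}\label{taylor}
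|g_s(y)-g_s(x)-\nabla g_s(x)(y-x)|\ls\frac{|y-x|^2}{s^2}\big(\epsilon(x,s)+\epsilon(y,s)\big).
\end{equation}
For $|y-x|>s$, \eqref{taylor} follows by bounding the three terms separately.

Take $A=\int_r^1\nabla g_s(x)\,ds$. Use \eqref{taylor} for $s\ge r$, and $|g_s|\ls\epsilon(\cdot,s)$ for $s<r$. This gives
\[
\frac{|g(y)-g(x)-A(y-x)|}r\ls\Big\la\frac{y-x}r\Big\ra^2\int_0^1\min\Big\{\frac sr,\frac rs\Big\}\big(\epsilon(x,s)+\epsilon(y,s)\big)\frac{ds}s ,
\]
and \eqref{betag} follows from \eqref{weights}. If $\fF(\mu)\le K$, then $\sup_x\int_0^1|\nabla g_s(x)|\,ds\ls\fD_\mu(\epsilon)\ls1$. This bounds both $A$ and $\Lip g$, and \eqref{schur} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(i) Let $\nu=\varrho\,\mathcal H^n|_\Sigma$. Near $a\in\Sigma$, write $\Sigma$ as a graph over its tangent plane. The height at $y$ is $O(|y|\omega(|y|))$, and the product of $\varrho$ and the Jacobian is $\varrho(a)+O(\omega(|y|))$. Compare $\nu$ with $\varrho(a)\mathcal H^n$ on the tangent plane, and use $\omega(|y|)\le\la y/r\ra\omega(r)$. We get
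\begin{equation}\label{sheetalpha}
\alpha_\nu(a,r)\ls\omega(r)\qquad(a\in\Sigma).
\end{equation}
This does not require $\omega$ to be Dini. Now let $x$ be at distance $h$ from $\Sigma$. If $h\le r$, we translate the flat measure at the nearest point, and if $h>r$ we take $c=0$. Thus $\alpha_\nu(x,r)\ls\omega(r)+\min\{h/r,r/h\}$. Together with $\cK_r*\nu\ls1$, these bounds give $\fD_\nu(\alpha_\nu)<\infty$.

(ii) Call the measure $\nu$. A sum of parallel flat measures through $x$ is flat, so the same comparison gives
\[
\alpha_\nu(x,r)\ls\int\min\{|x_d-t|/r,\ r/|x_d-t|\}\,d\mathfrak n(t).
\]
The right side depends only on $(x_d,r)$, and its integral against $dr/r$ is bounded. The integrals of $\cK_r$ over hyperplanes are bounded as well, which proves the claim.

(iii) We have $\int_0^1\cK_r(y)\,dr/r\ls|y|^{-n}\la y\ra^{-3/2}$. Hence $\sup_x\int_0^1\cK_r*\mu(x)\,dr/r\ls\fP(\mu)$, and \eqref{weights} gives $\fD_{\nu+\mu}(\cK_r*\mu)\ls\fP(\mu)$. Since $\alpha_\nu$ is bounded, also $\fD_{\nu+\mu}(\alpha_\nu)\le\fD_\nu(\alpha_\nu)+C\fP(\mu)$. It remains to note that $\alpha_{\nu+\mu}\le\alpha_\nu+C\cK_r*\mu$ and $\fM(\mu)\le\fP(\mu)$. Taking $A=0$ in the definition of $\beta$, we see in the same way that $[\Psi]_\mu\ls\Lip\Psi$.
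\end{proof}

\section{A priori estimates}\label{sec3}

Fix data as in Theorem \ref{main}, with $\fe>0$. Let $\kappa=1/4$ if $d\ge3$, and $\kappa=\theta/4$ if $d=2$. For $\delta\in(0,1/2]$, let $\mathcal A$ be the set of pairs $(b,V)$ of vector fields on $(0,\infty)\times\R^d$ such that $\nabla\cdot b=0$ and
\begin{equation}\label{adm}
\begin{gathered}
\sqrt t\,\|b(t)\|_\infty\le\delta,\qquad\sqrt{1+t}\,\|V(t)\|_\infty\le\delta,\qquad[V(t)]_{\rho_0}\le\delta\quad\text{for a.e. }t,\\
\int_0^\infty[V]_{\rho_0}\,dt\le\delta,\qquad\int_0^\infty(1+t)^\kappa\big(\|b\|_\infty^2+\|V\|_\infty^2\big)\,dt\le\delta^2 .
\end{gathered}
\end{equation}
Given $(b,V)\in\mathcal A$, put
\[
X(t)=\mathrm{id}+\int_0^tV\,ds,\qquad\rho(t)=X(t)_\#\rho_0,\qquad\gamma(t)=\|b(t)\|_\infty+\|V(t)\|_\infty .
\]
By Lemma \ref{transport}, $\fF(\rho(t))\ls1$. We study the \emph{linear} system
\begin{equation}\label{lin}
\pa_tz+\PP(b\cdot\nabla z)-\Delta z=\PP J,\qquad\pa_tY=-W,\qquad W:=Y-z\circ X,\qquad J:=X_\#(W\rho_0),
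\end{equation}
with $(z,Y)(0)=(v_0,u_0)$. A fixed point of $(b,V)\mapsto(z,Y)$ solves \eqref{ENS}. The argument has three steps.
\begin{itemize}
\item {\bf (Step I)} We estimate $z_L:=Sz$ by energy methods, using only $\fM(\rho(t))\ls1$.
\item {\bf (Step II)} We estimate $z_H:=Qz$ by Duhamel's formula and Lemma \ref{potential}.
\item {\bf (Step III)} We apply Schauder's fixed point theorem.
\end{itemize}
We first choose $\lambda$ large in terms of $d$ and $K$, and then $\delta$ small. Constants may depend on $\lambda$, except in estimates that display its powers.

\subsection{Estimates of the low frequencies}
By \eqref{trace}, the forms $(\nabla z,\nabla z')+(Y-z\circ X(t),Y'-z'\circ X(t))_0$ are uniformly bounded on divergence-free $H^1$ fields times $L^2(\rho_0)$. They are symmetric, nonnegative and continuous in $t$, and they become coercive after adding the product of $L^2\times L^2(\rho_0)$. Lions' theorem \cite[Chapter 3]{LM} therefore solves \eqref{lin} for $b=0$, with any additional source in $L^2_tH^{-1}$. Since $\|b\otimes z\|_{L^2_tL^2}\le\delta\|z\|_{L^\infty_tL^2}$, a contraction argument includes the drift. Thus \eqref{lin} has a unique solution with $(z,Y)\in C_t(L^2\times L^2(\rho_0))$ and $\nabla z\in L^2_tL^2$, and
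\begin{equation}\label{energy}
E'+2D=0,\qquad E:=\|z\|^2+\|Y\|_0^2,\qquad D:=\|\nabla z\|^2+\|W\|_0^2 .
\end{equation}
Let $f=b\cdot\nabla z$ and $Z=Y-z_L\circ X$. Then
\begin{equation}\label{Z}
W=Z-z_H\circ X,\qquad\pa_tZ+Z=z_H\circ X-(\pa_tz_L)\circ X-V\cdot(\nabla z_L)\circ X .
\end{equation}
Define
\[
F:=(\nabla z,\nabla z_L)+\|Z\|_0^2+\||\nabla|^{1/4}z_H\|^2,\qquad H:=\|\pa_tz_L\|^2+\|Z\|_0^2+\||\nabla|^{5/4}z_H\|^2 .
\]
By \eqref{trace}, we have $\|\nabla z_L\|^2\le F\ls D$, $\|W\|_0^2\ls H$ and $\|\nabla z\|^2\le2(F+H)$.

\begin{lemma}\label{second}
For $\lambda$ large, $F'+H\ls\gamma^2\|\nabla z\|^2$ on $(0,\infty)$. Moreover, for $T\ge1$,
\begin{equation}\label{FH}
F(T)+\int_T^\infty\big(H+\|\Delta z_L\|^2\big)\,dt\ls E(T/2)/T .
\end{equation}
\end{lemma}

\begin{proof}
For positive times, $z_H$ solves a heat equation with source in $L^2_{\rm loc}H^{-3/4}$. Hence $z_H\in L^2_{\rm loc}H^{5/4}\cap H^1_{\rm loc}H^{-3/4}$, which justifies the following computation. Test the equation for $z$ with $\pa_tz_L$ and with $y:=Q|\nabla|^{1/2}z_H$, and test \eqref{Z} with $Z$. We have $(\pa_tz,\pa_tz_L)\ge\|\pa_tz_L\|^2$, and the two terms $(Z,\pa_tz_L\circ X)_0$ cancel. So
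\[
\tfrac12F'+H\le\big(z_H\circ X,\,Z-\pa_tz_L\circ X\big)_0+(W,y\circ X)_0-\big(V\cdot(\nabla z_L)\circ X,Z\big)_0-(f,\pa_tz_L+y).
\]
Lemma \ref{basic}(i) gives
\[
\|z_H\circ X\|_0\ls\lambda^{-3/4}H^{1/2},\qquad\|y\circ X\|_0\ls\lambda^{-1/4}H^{1/2},\qquad\|\pa_tz_L\circ X\|_0\ls\lambda^{1/2}H^{1/2}.
\]
The right side is thus at most $C\lambda^{-1/4}H+C_\lambda\gamma\|\nabla z\|H^{1/2}$, and the first claim follows.

Since $t\gamma^2\le1$, we deduce $((t-T/2)F)'+(t-T/2)H\ls D$ for $t\ge T/2$. Integrate this and use \eqref{energy}. Finally, $\Delta z_L=\pa_tz_L+S\PP(f-J)$ gives $\|\Delta z_L\|^2\ls H+\gamma^2\|\nabla z\|^2$.
\end{proof}

The next lemma uses the classical duality between smoothing and decay.

\begin{lemma}\label{decay}
In every dimension, $E(T)\ls(E(0)+\mathfrak l_\theta^2)(1+T)^{-\theta}$.
\end{lemma}

\begin{proof}
Let $T\ge2$, and solve the adjoint system on $[1,T]$ with final value $(z^*,Y^*)(T)=(z,Y)(T)$. After time reversal it has the form \eqref{lin}, with drift $-b$ and particle velocity $-V$. So \eqref{energy} and the differential inequality of Lemma \ref{second} apply to it. As $\gamma\le2\delta$ on $[1,T]$, that inequality gives $(F^*)'\ls\gamma^2F^*$ in reversed time. Since $\int\gamma^2\ls1$ and $\int_1^TF^*\ls E(T)$, we obtain $F^*(1)\ls E(T)/T$.

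The pairing of the two solutions is constant in time. With $\phi=z_L^*(1)$, it gives
\[
E(T)=\big[(z,\phi)+(Y,\phi\circ X)_0+(z,z_H^*)+(Y,Z^*)_0\big]_{t=1}.
\]
The last two terms are $O(E(0)^{1/2}F^*(1)^{1/2})$. The drag cancels in the derivative of the first two:
\[
\frac d{dt}\big[(z,\phi)+(Y,\phi\circ X)_0\big]=-(\nabla z,\nabla\phi)+(z,b\cdot\nabla\phi)+\big(Y,V\cdot(\nabla\phi)\circ X\big)_0 .
\]
Integrating over $[0,1]$, we find
\[
E(T)\ls|\la v_0+\rho_0u_0,\phi\ra|+E(0)^{1/2}F^*(1)^{1/2}\ls\mathfrak l_\theta\|\phi\|^{1-\theta}\|\nabla\phi\|^\theta+E(0)^{1/2}F^*(1)^{1/2}.
\]
It remains to use $\|\phi\|^2\le E(T)$ and $\|\nabla\phi\|^2\le F^*(1)\ls E(T)/T$.
\end{proof}

\begin{lemma}\label{low}
We have $\|z_L(t)\|_\infty\ls\fe(1+t)^{-1/2}$ and
\[
\int_0^\infty(1+t)^\kappa\|z_L\|_\infty^2\,dt+\int_0^\infty(1+t)^{1+\kappa/20}\big(\|\nabla z_L\|_\infty^2+\|\pa_tz_L\|_\infty^2\big)\,dt\ls\fe^2 .
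\]
\end{lemma}

\begin{proof}
By linearity we may normalize $\fe=1$. On $[0,2]$ the bounds follow from \eqref{energy}, Bernstein's inequality and $\|\pa_tz_L\|\ls(1+\|b\|_\infty)\|z\|+\|W\|_0$. Let $T\ge2$.

\noindent$\diamond$ (Case (i): $d=2$) Functions with spectrum in $B(0,2\lambda)$ satisfy $\|g\|_\infty\ls\|g\|^{\theta/2}\|\nabla g\|^{1-\theta/2}$. So \eqref{energy}, \eqref{FH} and Lemma \ref{decay} yield
\[
\|z_L(T)\|_\infty^2+\int_T^\infty\big(\|\nabla z_L\|_\infty^2+\|\pa_tz_L\|_\infty^2\big)\,dt\ls T^{-1-\theta/2},
\]
which is enough.

\noindent$\diamond$ (Case (ii): $d\ge3$) Now such functions satisfy
\[
\|g\|_\infty\ls\|\nabla g\|,\qquad\|g\|_\infty^2\ls\|\nabla g\|\|\Delta g\|,\qquad\|\nabla g\|_\infty\ls\|\Delta g\|_{5/2}.
\]
With \eqref{FH}, the first two give $\|z_L(T)\|_\infty\ls T^{-1/2}$ and $\int_T^\infty\|z_L\|_\infty^2\ls T^{-1/2}$. It remains to prove
\begin{equation}\label{gain}
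\int_T^\infty\big(\|\Delta z_L\|_{5/2}^2+\|\pa_tz_L\|_{5/2}^2\big)\,dt\ls T^{-1-\kappa/10}.
\end{equation}

We take differences in time. For $\tau\in(0,1]$ write $g^+=g(\cdot+\tau)$, $\tilde g=g^+-g$ and $R[g]=g\circ X^+-g\circ X$. Let $\bar\gamma(t)=\int_t^{t+1}\gamma$. Integrating along $X$ and using Lemma \ref{basic}(i), we get $\|R[\Delta_jg]\|_0\ls\min\{1,2^j\bar\gamma\}2^{j/2}\|\Delta_jg\|$. Hence
\[
\|R[Sg]\|_0\ls\bar\gamma\|\nabla Sg\|,\qquad\|R[Qg]\|_0\ls\bar\gamma^{1/2}\|\nabla Qg\| .
\]
Also $\|f\|^2\le2\gamma^2(F+H)$. From \eqref{adm} and \eqref{FH} we obtain, for $T\ge1$,
\begin{equation}\label{errors}
\int_T^\infty\big(\|f\|^2+\|R[z]\|_0^2+\|R[z^+]\|_0^2\big)\ls T^{-1-\kappa},\qquad\int_T^\infty\big(\|\tilde z\|^2+\|\tilde Y\|_0^2+\|W\|_0^2\big)\ls\int_T^\infty H\ls T^{-1}.
\end{equation}
Since $\tilde Y-\tilde z\circ X^+=\tilde W+R[z]$ and $\tilde Y-\tilde z\circ X=\tilde W+R[z^+]$, the energy identity for the differences is
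\[
\frac12\frac d{dt}\big(\|\tilde z\|^2+\|\tilde Y\|_0^2\big)+\|\nabla\tilde z\|^2+\|\tilde W\|_0^2=-(\tilde f,\tilde z)-(W^+,R[z])_0+(W,R[z^+])_0 .
\]
Call a function $g$ \emph{negligible} if the integral over $(T,\infty)$ of its squared norm, in $L^2$ or $L^2(\rho_0)$, is $O(T^{-1-\kappa/2})$ uniformly in $\tau$. By \eqref{errors}, there is a time in $[T/2,T]$ at which $\|\tilde z\|^2+\|\tilde Y\|_0^2\ls T^{-2}$. Integrating from that time shows that $\nabla\tilde z$ and $\tilde W$ are negligible. So is $\pa_t\tilde z_L=\Delta\tilde z_L+S\PP(\tilde J-\tilde f)$, because $\|S\tilde J\|\ls\|\tilde W\|_0+\bar\gamma\|W\|_0$.

Put $q=z_L(\cdot+1)-z_L$. The identities
\[
\pa_tz_L=q-\int_0^1\pa_t\tilde z_L\,d\tau,\qquad W=-\big(\tilde z\circ X+\tilde W+R[z^+]\big)\big|_{\tau=1}-\int_0^1\tilde W\,d\tau
\]
show that $\pa_tz_L-q$ and $W+q\circ X$ are negligible. Hence $\Delta z_L-q-S\PP(q\rho)$ is negligible too. By Lemma \ref{basic}(i) and its dual form,
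\[
\|S\PP(q\rho)\|_{5/2}\ls\|q\|_{5/2}\ls\|q\|^{4/5}\|\nabla q\|^{1/5}.
\]
As $\nabla q$ is negligible and $\int_T^\infty\|q\|^2\ls T^{-1}$, this proves \eqref{gain}.
\end{proof}

\subsection{Estimates of the high frequencies}
Set $\ell(t)=\min\{1,\sqrt t\}$, $\tau_0(t)=\ell(t)^2/2$, and
\[
G(t)^2:=\fe^2e^{-t}+\int_0^te^{-(t-s)}\big(\|\nabla z_L\|_\infty^2+\|\pa_sz_L\|_\infty^2\big)\,ds .
\]
Then $G(s)\le e^{(t-s)/2}G(t)$ for $s\le t$. By Lemma \ref{low},
\begin{equation}\label{G}
G(t)\ls\fe(1+t)^{-1/2},\qquad\int_0^\infty G\ell^{-7/4}\,dt\ls\fe,\qquad\int_0^\infty(1+t)^\kappa G^2\,dt\ls\fe^2 .
\end{equation}
Writing $\nabla z_L(t)=e^{-t}\nabla Sv_0+\int_0^te^{-(t-s)}(1+\pa_s)\nabla z_L\,ds$, we also get $\|\nabla z_L\|_\infty\ls G$. We shall use repeatedly that
\begin{equation}\label{conv}
\int_0^t(t-s)^{-a}e^{-2(t-s)}G(s)\ell(s)^{-c}\,ds\ls G(t)\ell(t)^{2-2a-c}\qquad(a<1,\ 0\le c<2).
\end{equation}
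The same bound holds for $a\ge1$ if the integral is restricted to $t-s\ge\tau_0$.

Define
\begin{gather*}
\cB g(t)=-\int_0^t\cO_{t-s}*\nabla\cdot(b\otimes g)\,ds,\qquad\cF W(t)=\int_0^t\cO_{t-s}*X(s)_\#(W(s)\rho_0)\,ds,\\
\cI g(t)=\int_0^te^{-(t-s)}g(s)\circ X(s)\,ds-g(t)\circ X(t),
\end{gather*}
where $\nabla\cdot(b\otimes g)=b\cdot\nabla g$. By \eqref{lin} and \eqref{Z},
\begin{equation}\label{duhamel}
z_H=e^{t\Delta}Qv_0+\cB z+\cF W,\qquad W=W_0+\cI z_H,
\end{equation}
where
\[
W_0(t)=e^{-t}(u_0-Sv_0)-\int_0^te^{-(t-s)}\big((\pa_sz_L)\circ X+V\cdot(\nabla z_L)\circ X\big)\,ds,\qquad\|W_0\|_{W^{1,\infty}}\ls G .
\]
On $\mathcal E:=L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$, the energy estimate for the heat equation and \eqref{trace} show that $\cB$ has norm $O(\delta)$ and $\cF\cI$ has norm $O(\lambda^{-1/2})$. So the equations below have unique solutions in $\mathcal E$, given by Neumann series. When such a series also converges in another norm, its sum is the same function.

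We write $z_H=\bar z+\zeta$, where $\bar z=e^{t\Delta}Qv_0+\cB\bar z$. The part $\bar z$ carries the critical initial layer. We treat it with Kato's weighted norms \cite{Ka} and a slowly varying envelope.

\begin{lemma}\label{layer}
We have $\|\bar z(t)\|_\infty\ls\fe\,t^{-1/2}e^{-t}$, $\|\bar z(t)\|_{C^{1/2}}\ls\fe\,t^{-3/4}e^{-3t/4}$, and
\[
\int_0^\infty[\bar z]_{\rho(t)}\,dt\ls\fe,\qquad\int_0^\infty(1+t)^\kappa\|\bar z\|_\infty^2\,dt\ls\fe^2 .
\]
\end{lemma}

\begin{proof}
Let $\varsigma=\frac12(1-\frac dp)$, $\eta=\frac d{4p}$, and
\[
\fa(t)=t^{-\eta}\int_0^{\min\{t,1\}}s^{\varsigma+\eta}\|e^{s\Delta}v_0\|_p\,\frac{ds}s .
\]
Then $t^\eta\fa(t)$ is nondecreasing, $\sup\fa+\int_0^\infty\fa\,dt/t\ls\fe$, and $t^\varsigma\|e^{t\Delta/2}v_0\|_p\ls\fa(t)$ for $t\le1$. We may assume $v_0\ne0$. Consider the norm
\[
\|g\|_*=\sup_{t>0}\frac{e^t}{\fa(t)}\Big(t^\varsigma\|g\|_p+\sum_{j\in\{0,1,5/4\}}t^{\frac{j+1}2}\|\nabla^jg\|_\infty\Big).
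\]
Lemma \ref{basic}(ii) gives $\|e^{t\Delta}Qv_0\|_*\ls1$.

Let $\|g\|_*\le1$. We estimate $\cB g(t)$, omitting the common factor $\delta e^{-t}\fa(t)$. Its $L^p$ norm is bounded by
\[
\int_0^t(t-s)^{-1/2}s^{-1/2-\varsigma}(t/s)^\eta\,ds\ls t^{-\varsigma},
\]
since $\varsigma+\eta<1/2$. The contribution of $s\le t/2$ to $\|\nabla^j\cB g\|_\infty$ is bounded by
\[
t^{-\frac{j+1}2-\frac d{2p}}\int_0^ts^{-1/2-\varsigma}(t/s)^\eta\,ds\ls t^{-\frac{j+1}2}.
\]
For $s\ge t/2$ we use $b\otimes g$ if $j=0$, and $b\cdot\nabla g$ if $j\ge1$. The contributions are $t^{-1}\int_{t/2}^t(t-s)^{-1/2}ds$ and $t^{-3/2}\int_{t/2}^t(t-s)^{-j/2}ds$, which are again $O(t^{-(j+1)/2})$.

Thus $\|\cB g\|_*\ls\delta$, and $\|\bar z\|_*\ls1$. By \eqref{smooth}, $[\bar z]_{\rho(t)}\ls\fa(t)e^{-t}\ell^{-2}$. All the claims follow.
\end{proof}

\begin{lemma}\label{holder}
For $0<\tau\le\tau_0(t)$,
\[
\|\zeta(t)\|_\infty+\ell\|W(t)\|_\infty+\ell^{3/2}\Big(\|W(t)\|_{C^{1/2}}+\tau^{-1/4}\|W(t)-W(t-\tau)\|_\infty\Big)\ls G(t).
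\]
\end{lemma}

\begin{proof}
By \eqref{duhamel},
\[
\zeta=(\cB+\cF\cI)\zeta+\cB z_L+\cF(W_0+\cI\bar z).
\]
Work with functions continuous in $x$, normed by $\sup_t\|g(t)\|_\infty/G(t)$. In this norm, $\cB$ is $O(\delta)$ by \eqref{conv}, $\cI$ is at most $3$, and $\cF$ is at most $C\int_0^\infty\tau^{-1/2}e^{-(\lambda^2-1)\tau/2}d\tau\ls\lambda^{-1}$. Moreover, $\|b\cdot\nabla z_L\|_\infty+\|W_0+\cI\bar z\|_\infty\ls G/\ell$, so the source terms have bounded norm by \eqref{conv}. Hence $\|\zeta\|_\infty\ls G$. We may now use the equations for $Y$ and $W$ to define them at every point of $\R^d$, and $\|W\|_\infty\ls G/\ell$.

Next apply \eqref{conv}, with $a=3/4$, to
\begin{equation}\label{zeta}
\zeta=\cB\zeta+\cB z_L+\cF W .
\end{equation}
This gives $\|\zeta\|_{C^{1/2}}\ls G\ell^{-1/2}$. By Lemma \ref{layer} and \eqref{duhamel}, $\|z_H\|_{C^{1/2}}+\|W\|_{C^{1/2}}\ls G\ell^{-3/2}$.

Finally, Duhamel's formula from time $t-\tau$, and \eqref{Z}, give
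\[
\|z_H(t)-z_H(t-\tau)\|_\infty\ls\tau^{1/4}G\ell^{-3/2}+\tau^{1/2}G\ell^{-2},\qquad\|Z(t)-Z(t-\tau)\|_\infty\ls\tau^{1/2}G .
\]
Since $\tau\le\ell^2$ and $\|X(t)-X(t-\tau)\|_\infty\le\tau$, the last bound follows from $W=Z-z_H\circ X$.
\end{proof}

The next lemma reduces the drag to a stationary Stokes potential. We state it in a form that also applies in Section \ref{sec4}.

\begin{lemma}\label{freeze}
Suppose that $\|\pa_tX\|_\infty+\fM(X(t)_\#\rho_0)\ls1$, that $G(s)\le e^{(t-s)/2}G(t)$ for $s\le t$, and that $W$ satisfies the bounds of Lemma \ref{holder}. Then
\[
\big\|\nabla\big(\cF W(t)-\cG[J(t)]\big)\big\|_{C^{1/4}}\ls G\ell^{-3/2}.
\]
\end{lemma}

\begin{proof}
We have
\begin{align*}
\cF W(t)-(-\Delta)^{-1}Q\PP J(t)&=\int_0^{\tau_0}\cO_\tau*\big(J(t-\tau)-J(t)\big)\,d\tau\\
&\quad+\int_{\tau_0}^t\cO_\tau*J(t-\tau)\,d\tau-\int_{\tau_0}^\infty\cO_\tau*J(t)\,d\tau .
\end{align*}
By Lemma \ref{basic}(ii) and \eqref{conv}, the gradients of the last two terms are $O(G\ell^{-5/4})$ in $C^{1/4}$. In the first term we vary $W$ and $X$ separately. For $j\in\{1,5/4\}$,
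\[
\big\|\nabla^j\cO_\tau*(J(t-\tau)-J(t))\big\|_\infty\ls\tau^{-\frac{j+1}2}\|W(t-\tau)-W(t)\|_\infty+\tau^{1-\frac{j+2}2}\|W(t)\|_\infty\ls\tau^{-7/8}G\ell^{-3/2},
\]
which is integrable in $\tau$. Finally, $\cG-(-\Delta)^{-1}Q\PP$ has a Schwartz kernel.
\end{proof}

\subsection{Closing the a priori estimates}

\begin{proposition}\label{closing}
There is $C_*$, depending only on $d,p,\theta,K$, such that for every $(b,V)\in\mathcal A$ the pair $(z,Y)$ satisfies \eqref{adm} with $C_*\fe$ in place of $\delta$, and
\[
\int_0^\infty\big([z]_{\rho(t)}+\|W\|_\infty\big)\,dt\le C_*\fe .
\]
\end{proposition}

\begin{proof}
We have $J=(W\circ X^{-1})\rho$ and $\fF(\rho(t))\ls1$. Lemmas \ref{potential}, \ref{holder} and \ref{freeze}, with \eqref{smooth}, give
\[
[\cF W]_{\rho(t)}\ls G\ell^{-3/2}.
\]
In particular, $\cF W$ is Lipschitz. By \eqref{conv}, $\|\nabla\cB z_L\|_{C^{1/4}}\ls G\ell^{-1/4}$.

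Suppose that $\|g\|_\infty+\ell^{3/2}\|\nabla g\|_\infty\le G$. In $\cB g$, use $b\otimes g$ for $t-s\ge\tau_0$, and $b\cdot\nabla g$ for $t-s\le\tau_0$. We obtain
\[
\|\cB g\|_\infty+\ell^{3/2}\|\nabla\cB g\|_\infty+\ell^{7/4}\|\nabla^{5/4}\cB g\|_\infty\ls\delta G .
\]
Solving \eqref{zeta} by a Neumann series in $\cB$ therefore gives $\|\nabla\zeta\|_\infty\ls G\ell^{-3/2}$, and then $\|\nabla\cB\zeta\|_{C^{1/4}}\ls G\ell^{-7/4}$. Since
\[
z=z_L+\bar z+\cB\zeta+\cB z_L+\cF W,
\]
we conclude from \eqref{smooth}, \eqref{G} and Lemma \ref{layer} that $\int_0^\infty[z]_{\rho(t)}\,dt\ls\fe$.

The bounds on $\|z\|_\infty$ and $\|W\|_\infty$ follow from \eqref{G} and Lemmas \ref{low}--\ref{holder}. Those on $Y$ follow from
\begin{equation}\label{Y}
Y(t)=e^{-t}u_0+\int_0^te^{-(t-s)}z(s)\circ X(s)\,ds
\end{equation}
and from $[z\circ X]_{\rho_0}\ls[z]_{\rho(t)}$, which is Lemma \ref{transport}.
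\end{proof}

\subsection{Proof of Theorem \ref{main}: existence}
Take $\varepsilon_0=\delta/C_*$. Then $(b,V)\mapsto(z,Y)$ maps $\mathcal A$ into itself. In the Hilbert space $L^2(e^{-|x|}dx\,dt)$, the set $\mathcal A$ is convex and bounded. It is closed by Fatou's lemma and the lower semicontinuity of $[\,\cdot\,]_{\rho_0}$. Hence it is compact and metrizable in the weak topology.

We check that the map is weakly continuous. Let $(b_i,V_i)\rightharpoonup(b,V)$ in $\mathcal A$. The maps $X_i$ are equi-Lipschitz in time and space, so $X_i\to X$ locally uniformly. Locally in time, $z_i$ is bounded in $L^2_tH^1$ and $\pa_tz_i$ in $L^2_tH^{-1}$. By the Aubin--Lions lemma, a subsequence converges to some $z$ in $L^2_{\rm loc}$. Interpolating with the bound on $\nabla z_i$ in $L^1_tL^\infty$, we get convergence in $L^1(0,T;C(\overline B))$ for every $T$ and every ball $B$. By \eqref{Y}, $Y_i$ converges locally uniformly to some $Y$. We can therefore pass to the limit in \eqref{lin} against compactly supported test fields. The limit is the unique finite-energy solution associated with $(b,V)$, and continuity follows.

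The Schauder--Tychonoff theorem provides a fixed point $(b,V)=(z,Y)$. Set $v=z$ and $u(t)=V(t)\circ X(t)^{-1}$. This is a global Lipschitz solution. The stated bounds follow from Proposition \ref{closing} and Lemma \ref{transport}.

\subsection{Proof of Theorem \ref{main}: uniqueness}
Here we only use $\fM(\rho_0)<\infty$. Consider two Lipschitz solutions with the same data and flows $X_1,X_2$. Put $V_i=u_i\circ X_i$ and $W_i=V_i-v_i\circ X_i$, and denote differences by $\mathsf v,\mathsf X,\mathsf V,\mathsf W$. By a continuation argument, it suffices to work on a short interval. There the maps $X^\vartheta=X_2+\vartheta\mathsf X$, $0\le\vartheta\le1$, satisfy $\Lip(X^\vartheta-\mathrm{id})\le1/2$. Let
\[
\cN=\|\mathsf v\|_{H^{-1/2}}^2+\|\mathsf X\|_0^2+\|\mathsf V\|_0^2,\qquad M=\|\mathsf v\|_{H^{1/2}},\qquad\phi=(1-\Delta)^{-1/2}\mathsf v .
\]
Test the equation for $\mathsf v$ with $\phi$. The drag term is $(\mathsf W,\phi\circ X_1)_0+(W_2,\phi\circ X_1-\phi\circ X_2)_0$. Using $\|\mathsf v\|^2\le M\cN^{1/2}$, we get
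\begin{align*}
\tfrac12\cN'+M^2&\le2\cN+(\|v_1\|_\infty+\|v_2\|_\infty)M\cN^{1/2}+\|\mathsf W\|_0\big(\cN^{1/2}+\|\phi\circ X_1\|_0\big)\\
&\quad+\|W_2\|_\infty\cN^{1/2}\sup_\vartheta\|(\nabla\phi)\circ X^\vartheta\|_0 .
\end{align*}
Here $\|\mathsf W\|_0\le(1+\|\nabla v_2\|_\infty)\cN^{1/2}+\|\mathsf v\circ X_1\|_0$. For large $j$, \eqref{logtrace} with the parameters $j$ and $2\log_2j$ gives
\begin{align*}
\|\mathsf v\circ X_1\|_0+\|(\nabla\phi)\circ X^\vartheta\|_0&\ls j^{1/2}M+2^{-j/2}\|\mathsf v\|_{H^1},\\
\|\phi\circ X_1\|_0&\ls\min\big\{j^{1/2}\cN^{1/2}+2^{-j/2},\ (\log j)^{1/2}\cN^{1/2}+M/j\big\}.
\end{align*}
Use the first entry of the minimum for the term containing $\cN^{1/2}$ in the bound on $\mathsf W$, and the second for the other term. After absorbing $M^2$,
\[
\cN'\ls\big(1+\|\nabla v_2\|_\infty+\|v_1\|_\infty^2+\|v_2\|_\infty^2+\|\mathsf v\|_{H^1}^2\big)\big(j\log j\,\cN+2^{-j}\big).
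\]
The first factor is integrable in time. While $\cN$ is small and positive, choose $j=\log_2(1/\cN)$. The modulus $x\log(1/x)\log\log(1/x)$ satisfies Osgood's condition and $\cN(0)=0$, so $\cN\equiv0$. This completes the proof of Theorem \ref{main}. \qed

\section{Sharpness of the Dini condition}\label{sec4}

The possible obstacle to a nonexistence proof is that the flow might deform the sheet so as to cancel its initial asymmetry. We show that, at every scale, it cannot do so in a short time.

\begin{proposition}\label{nonex}
Let $\omega$ be a modulus that is not Dini. Let $\rho_0$ be a finite measure with $\fM(\rho_0)<\infty$ and $0\in\supp\rho_0$. Suppose that for some $c,C>0$ and all $r\in(0,1]$,
\begin{equation}\label{bad}
\alpha_{\rho_0}(x,r)\le C\omega(r)\quad(x\in\supp\rho_0),\qquad\int_{r\le|y|\le1}\frac{y_d}{|y|^d}\,d\rho_0(y)\ge c\int_r^1\omega(s)\,\frac{ds}s-C .
\end{equation}
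Then there is no Lipschitz solution with the velocities of Theorem \ref{sharp}.
\end{proposition}

\begin{proof}
Suppose that there is one on $[0,T]$. We decrease $T$ as needed, and constants may depend on the solution. Let $\Phi=X-\mathrm{id}$, $W=(u-v)\circ X$ and $J=\rho(u-v)$. We may assume $\Lip\Phi\le1/2$.

\noindent$\diamond$ (Step 1: structure of $v$) Split frequencies with $S$ and $Q$. Lemma \ref{basic} gives, for $\tau\le1$,
\[
\|e^{\tau\Delta}\PP(f\rho)\|_{L^2\cap C^{1/2}}\ls\tau^{-3/4}\|f\|_\infty,\qquad\|e^{\tau\Delta}\PP\nabla\cdot f\|_{L^2\cap C^{1/2}}\ls\tau^{-3/4}\|f\|_{L^2\cap L^\infty}.
\]
Regard $(\rho,u)$ as given. Picard iteration then yields a solution $v'$ of the third equation of \eqref{ENS}, with zero initial value and $\|v'(t)\|_{L^2\cap C^{1/2}}\ls t^{1/4}$. It lies in $L^2_tH^1$, and the energy estimate gives $\frac d{dt}\|v-v'\|^2\le\|v'\|_\infty^2\|v-v'\|^2$. So $v=v'$.

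Duhamel's formula now gives $\|v(t)-v(t-\tau)\|_\infty\ls\tau^{1/4}$. Thus $\|W\|_{C^{1/2}}\ls1$, $W(t,0)\to\varepsilon e_1$ as $t\to0$, and Lemma \ref{freeze} applies with $G$ constant. Write $v=Sv+\cB v+\cF W$, with $b=v$. Since $v\cdot\nabla v\in L^1_tL^\infty$, we have $\nabla\cB v\in L^1_tC^{1/4}$. Therefore
\[
v=g+R,\qquad g=\cG[J(t)],\qquad\nabla R\in L^1(0,T;C^{1/4}).
\]
Let $g_s=k_s*J$. For $r\le1/2$ we have $\int_r^1g_s\,ds=(1-\Theta(r|\nabla|))g$, and these multipliers are uniformly bounded on $L^\infty$. So for a large constant $C$, the integrable function $L(t)=C(1+\|\nabla v\|_\infty+\|\nabla R\|_{C^{1/4}})$ satisfies
\begin{equation}\label{partial}
\sup_{x,r}\Big|\int_r^1\nabla g_s(x)\,ds\Big|+\|\nabla R\|_\infty+\|\nabla u_0\|_\infty\le L(t).
\end{equation}

\noindent$\diamond$ (Step 2: the deformation is small at every scale) Put $\Lambda(t)=3\int_0^tL$, and take $T$ so small that $\Lambda(T)\le1/2$. For $\eta>0$ let $\omega_\eta=\omega+\eta$, and define the bounded function
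\[
B(t)=\sup\big\{\beta^{\Lambda(t)}_{\Phi(t),\rho_0}(x,r)/\omega_\eta(r):\ x\in\supp\rho_0,\ 0<r\le1\big\}.
\]
By \eqref{alpha}, $\alpha_{\rho(t)}(\cdot,r)\ls(1+B)\omega_\eta(r)$ on $\supp\rho(t)$. On this support, $\cS$ involves only points of the support, and $\cS\omega_\eta\ls\omega_\eta$. Also $r^{1/4}\ls\omega(r)$. Hence \eqref{betag} and \eqref{partial} give $\beta^L_{v,\rho(t)}\ls L(1+B)\omega_\eta$ on $\supp\rho(t)$. By \eqref{chain}, $\beta^{2L}_{v\circ X,\rho_0}\ls L(1+B)\omega_\eta$ on $\supp\rho_0$. Since
\[
\Phi(t)=\int_0^t\big(e^{-s}u_0+(1-e^{-(t-s)})\,v(s)\circ X(s)\big)\,ds,
\]
convexity yields $B(t)\ls\int_0^tL(1+B)\,ds$, uniformly in $\eta$. Apply Gr\"onwall's lemma and let $\eta\to0$:
\begin{equation}\label{smallbeta}
\beta^{\Lambda(t)}_{\Phi(t),\rho_0}(0,r)\ls\Lambda(t)\,\omega(r).
\end{equation}

\noindent$\diamond$ (Step 3: the vorticity is unbounded) Define a radial Schwartz function by $\hat\Gamma=|\xi|^{-2}\psi(|\xi|)$, and let $\Gamma_s=s^{-n}\Gamma(\cdot/s)$. The gradient part of $\PP$ has no curl, so
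\[
\Omega_s:=\pa_dg_s^1-\pa_1g_s^d=\pa_d\Gamma_s*J_1-\pa_1\Gamma_s*J_d .
\]
Apply \eqref{affine} and \eqref{smallbeta} with $\varphi=\nabla\Gamma$. For $|A|\le\Lambda$, the function $\varphi\circ(I+A)-\varphi$ is odd, and it is $O(\Lambda)$ times a test function. Odd functions annihilate flat measures, so \eqref{bad} gives
\[
\big|\nabla\Gamma_s*\rho(t)(X(t,0))-\nabla\Gamma_s*\rho_0(0)\big|\ls\Lambda(t)\frac{\omega(s)}s,\qquad|\nabla\Gamma_s*\rho_0(0)|\ls\frac{\omega(s)}s .
\]
Replacing $W(t,\cdot)$ by $W(t,0)$ in $\Omega_s(X(t,0))$ costs $O(s^{-1/2})$. Hence
\[
\Omega_s(X(t,0))=\varepsilon\,\pa_d\Gamma_s*\rho_0(0)+o(1)\frac{\omega(s)}s+O(s^{-1/2}),
\]
where $o(1)\to0$ as $t\to0$, uniformly in $s$.

The integral $\int_0^\infty\nabla\Gamma_s(y)\,ds$ is the gradient $-c_d\,y|y|^{-d}$ of the Newtonian kernel. So $\int_r^1\nabla\Gamma_s(y)\,ds$ differs from $-c_d\,y|y|^{-d}\mathbf 1_{\{r\le|y|\le1\}}$ by $O(\pi_r(y)+\pi_1(y))$. Using \eqref{bad} once more,
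\[
\Big|\int_r^1\Omega_s(X(t,0))\,ds\Big|\ge\big(c\,c_d|\varepsilon|-o(1)\big)\int_r^1\omega(s)\,\frac{ds}s-C .
\]
For each small $t$, the right side tends to infinity as $r\to0$. This contradicts \eqref{partial}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
For (a), let $\Sigma$ be a compact $C^{1,\omega}$ hypersurface that coincides near $0$ with the graph $y_d=\int_0^{|y'|}\omega(s)\,ds$, where $y'=(y_1,\dots,y_n)$. This graph is $C^{1,\omega}$ because $\omega(r)/r$ is nonincreasing. On it, $y_d\ge c|y|\omega(|y|)$.

For (b), let $\Sigma$ coincide near $0$ with $\{y_1=0\}$, and let $\varrho=1+\omega(|y|)(y_d)_+/|y|$ there. The constant part of $\varrho$ contributes $O(1)$ to the integral in \eqref{bad}, by symmetry.

In both cases the second condition in \eqref{bad} follows by integration in polar coordinates, and the first is \eqref{sheetalpha}. Proposition \ref{nonex} applies. \qed

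\appendix
\section{Proof of Corollary \ref{sobolev}}\label{app}

Since $s>d/2-1$ and $m>d/2+1$, there is $q\in(d,\infty]$ such that $H^s\subset L^q$ and $\vartheta:=d/q\le m-1-s$. Then $\fP(\rho_0)\ls\|\rho_0\|_{H^s}$. Also
\[
\|u_0\|_0^2\le\|\rho_0\|\|u_0\|_4^2,\qquad\mathfrak l_{1/2}\ls\|v_0\|_1+\|\rho_0\|\|u_0\| .
\]
So Theorem \ref{main} applies with $p\in(d,q)$ and $\theta=1/2$.

The flow is uniformly bi-Lipschitz. Hence $\rho$ is bounded in $L^2\cap L^q$, and $u$ is bounded in $H^1$ by \eqref{Y}. The function $g=\|\nabla u\|_\infty+\|\nabla v\|_\infty+\|u-v\|_\infty$ is integrable on $(0,\infty)$. By \eqref{FH} and Lemma \ref{decay}, $\Delta Sv$ and $Qv$ belong to $L^1(0,\infty;L^2)$. Thus $\nabla^2\Delta_jv\in L^1(0,\infty;L^2)$ for each $j\ge0$. The same holds for $u$, because $\pa_tu+u=v-u\cdot\nabla u$ and $u\cdot\nabla u\in L^1(0,\infty;L^2)$.

Put $\rho_j=\|\Delta_j\rho\|$, $u_j=2^j\|\Delta_ju\|$, $v_j=\|\Delta_jv\|$ and $J_j=\|\Delta_j(\rho(u-v))\|$. For a fixed large integer $N$, let $\Sigma_j[y]=\sum_{i\ge j-N}2^{j-i}y_i$. We use Bony's decomposition and the commutator bound $\|[\Delta_j,a]f\|\ls2^{-j}\|\nabla a\|_\infty\|f\|$ \cite[Chapter 2]{BCD}. The low-frequency truncations of $\rho$ at level $2^j$ are $O(2^{j\vartheta})$ in $L^\infty$. For $j>N$ we obtain
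\begin{align*}
v_j'+c4^jv_j&\le Cg\,\Sigma_j[v]+J_j,&u_j'+u_j&\le Cg\,\Sigma_j[u]+2^jv_j,\\
\rho_j'&\le Cg\,\Sigma_j[\rho]+C2^{j\vartheta}\sum_{|i-j|\le N}u_i,&J_j&\le Cg\,\Sigma_j[\rho]+C2^{j\vartheta}\sum_{|i-j|\le N}(2^{-i}u_i+v_i).
\end{align*}
Suppose in general that $y_j'+\nu_jy_j\le Cg\,\Sigma_j[y]+f_j$ for $j>N$, where $\nu_j\ge0$ and $y$ is bounded in $\ell^2$. Then for $a\ge0$,
\begin{equation}\label{seq}
\Big\|2^{ja}\Big(\sup_ty_j+\nu_j\int_0^\infty y_j\,dt\Big)\Big\|_{\ell^2(j>N)}\ls\Big\|2^{ja}\Big(y_j(0)+\int_0^\infty f_j\,dt\Big)\Big\|_{\ell^2(j>N)}+\sup_t\|y\|_{\ell^2}.
\end{equation}
Indeed, $\Sigma$ is bounded on $\ell^2$ with the weights $2^{a\min\{j,j_0\}}$, uniformly in $j_0$. We apply Gr\"onwall's lemma with these weights and let $j_0\to\infty$.

Write $f\in\mathcal L^a$ if $(2^{ja}\int_0^\infty\|\Delta_jf\|\,dt)_{j\ge1}\in\ell^2$. We have $\rho(u-v)\in\mathcal L^0$. Suppose that $\rho(u-v)\in\mathcal L^a$ for some $a\in[0,s]$, and set
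\[
k=\min\{a+2,m\},\qquad a'=\min\{a+1-\vartheta,s\}.
\]
Then $a'+1+\vartheta\le k$. Three applications of \eqref{seq} give, in order,
\[
v\in L^\infty_tH^a\cap\mathcal L^{a+2},\qquad u\in L^\infty_tH^k\cap\mathcal L^k,\qquad\rho\in L^\infty_tH^{a'}.
\]
The bound on $J_j$ then gives $\rho(u-v)\in\mathcal L^{a'}$. Since $\vartheta<1$, finitely many steps reach $a=s$, for which $k=m$.

The solution is therefore bounded in $H^s\times H^m\times H^s$. It is continuous in time, because each block is continuous and the supremum in \eqref{seq} is inside the sum. From $v\in\mathcal L^{s+2}$ and $m<s+2$ we get $\nabla^2v\in L^1(0,\infty;H^{m-2})$. The inequality for $u_j$ and Minkowski's inequality give the same for $u$. Finally,
\[
\sum_{j>N}4^{j(s+1)}\int_0^\infty v_j^2\,dt\le\sum_{j>N}\Big(2^{js}\sup_tv_j\Big)\Big(2^{j(s+2)}\int_0^\infty v_j\,dt\Big)<\infty ,
\]
which, with \eqref{energy}, gives $\nabla v\in L^2(0,\infty;H^s)$. \qed

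\end{document}
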